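\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rms}{rms}
\newcommand{\eu}[1]{\|#1\|_{\mathrm e}}
\newcommand{\myparagraph}[1]{\smallskip \noindent \emph{#1}}

\begin{document}

\title{Dimension and Rademacher Complexity of\\ Online Packing Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study packing LPs with coefficients in $[0,1]$ and right-hand side $B$, in which requests arrive in random order and each request offers a choice among several columns. The best known guarantees are independent of the number of columns, but they deteriorate with the number of rows, which can be exponential in the dimension of the problem or larger.

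We remove the number of rows and determine the optimal competitive ratio, for every $B$, in terms of the rank $r$ of the constraint matrix. It is $\Theta(1/\log^2(2r/B))$ when $B\le r$ and $1-\Theta(\sqrt{r/B})$ when $B\ge r$. In the first range, earlier bounds give a ratio of only about $B/r$. We also prove a guarantee for individual instances: if an optimal solution has Rademacher average at most $\delta B$, then an online algorithm that is given $\delta$ loses only an $O(\delta\log(1/\delta)\log^2 r)$ fraction of the optimum. The factor $\log^2 r$ is necessary here too.

The algorithms average the optimal solutions of random sub-programs. Their generalization error is the derivative, at an endpoint of an interval, of a bounded vector-valued polynomial of effective degree $O(\log r)$. Markov's inequality for polynomials then gives the guarantees, and Chebyshev polynomials give the matching hard instances.
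\end{abstract}

\section{Introduction}

An online algorithm for a linear program must fix some variables before it has seen the others. If the input comes in random order, then the past is a random sample of the whole. The central question is then statistical: how well do solutions computed on a sample carry over to the rest of the program? This view underlies much of the work on ad allocation and revenue management.

In learning theory, such questions are answered by geometric quantities such as dimension and Rademacher complexity, rather than by the number of hypotheses. For online packing LPs the general guarantees are still counting bounds. Molinaro and Ravi~\cite{MR} showed that the number of columns can be dropped from them, but the number of rows has remained. It is often a poor measure of size. Consider a cap on a monotone norm of the usage of $r$ resources, a capacity constraint that must hold throughout an uncertainty set, or a semidefinite budget. Each of these has exponentially or infinitely many rows, although its columns span a space of small dimension.

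\myparagraph{The Model.} We consider the generalized allocation problem of \cite{FHKMS,AWY} in the \emph{random permutation model}. There are $n$ requests. Request $t$ has a finite set of options, and option $o$ has a reward $\pi_{t,o}\ge0$ and a column $a^{t,o}\in[0,1]^m$. The offline problem is
\begin{align}
\OPT=\max\ & \sum_{t,o}\pi_{t,o}\,x_{t,o}\notag\\
& \sum_{t,o}a^{t,o}x_{t,o}\le B \tag{LP}\label{eq:LP}\\
& \sum_o x_{t,o}\le 1\ \ \text{for all }t,\qquad x\ge0,\notag
\end{align}
where all $m$ packing rows have the same \emph{budget} $B\ge1$. The requests are shown in uniformly random order. On seeing request $t$, the algorithm irrevocably sets $x_t=(x_{t,o})_o$, and its solution must always be feasible. It is \emph{$\alpha$-competitive} if its expected value is at least $\alpha\,\OPT$. The packing LPs of \cite{MR} are the case of one option per request.

Let $V\subseteq\R^m$ be the span of the columns $a^{t,o}$. We call $\dim V$ the \emph{rank} of the instance. The algorithm knows $n$, $B$ and an upper bound $r$ on the rank, but it does not know $V$. We write $\rho(r,B)$ for the best competitive ratio over all instances with rank at most $r$ and budget $B$, with no restriction on $n$, $m$ or the number of options.

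In a solution $x$, request $t$ has \emph{reward} $p_t=\sum_o\pi_{t,o}x_{t,o}$ and \emph{load} $y_t=\sum_o a^{t,o}x_{t,o}\in V\cap[0,1]^m$. On $\R^m$ the symbol $\|\cdot\|$ denotes the $\ell_\infty$ norm. For a random vector or number $X$ we put $\rms(X)=(\E\|X\|^2)^{1/2}$. The \emph{Rademacher average} of a family of vectors $v=(v_t)$ is
\[
\Rad(v)=\rms\Big(\sum_t\delta_tv_t\Big),
\]
where the $\delta_t$ are independent uniform signs. A \emph{$q$-sample} of a set contains each of its elements independently with probability $q$. Logarithms are in base $2$, and $C,C_0,C_1,\dots$ and all hidden constants are absolute.

\myparagraph{Related work.} For a single cardinality constraint, Kleinberg~\cite{Kleinberg} proved that the optimal ratio is $1-\Theta(1/\sqrt B)$. Devanur and Hayes~\cite{DH} introduced the idea of learning dual prices from a sample. Feldman et al.~\cite{FHKMS} and Agrawal, Wang and Ye~\cite{AWY} extended it to \eqref{eq:LP}, obtaining ratio $1-\epsilon$ for budgets that grow with $m\log n$. Molinaro and Ravi~\cite{MR} used the geometry of the columns to show that $B=\Omega(\frac{m^2}{\epsilon^2}\log\frac m\epsilon)$ is enough with one option per request. They asked for the correct dependence on $B$, and for the geometric structure that governs requests with many options.

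In terms of $m$, the first question was settled by Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV}, by Agrawal and Devanur~\cite{AD}, and by Gupta and Molinaro~\cite{GM}. The ratio $1-O(\sqrt{\log m/B})$ is attainable, matching a lower bound in \cite{AWY}. In \cite{KRTV}, $m$ may be replaced by the number of nonzero entries in a column. When $B<\log m$, running that algorithm with an inflated budget and scaling down gives ratio $\Omega(B/\log m)$. However, a matrix of rank $r$ can have dense columns and $2^{\Omega(r)}$ rows, none of them close to redundant. For such a matrix the guarantee is of order $B/r$ at best.

Constraints with very many rows have been studied from two other directions. Agrawal and Devanur~\cite{AD} allow convex constraints, with additive errors inherited from online learning. Kesselheim, Molinaro and Singla~\cite{KMS} treat packing in adversarial order for norms that have a supermodular approximation. For integral selection under a known downward-closed constraint, Rubinstein~\cite{Rub} and Rubinstein and Singla~\cite{RS} obtain guarantees that are polylogarithmic in the number of elements, and some such loss is necessary~\cite{BIK}. These last bounds depend on the number of columns.

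\myparagraph{Our results.} We determine the optimal ratio for every rank $r\ge2$ and every budget $B\ge1$:
\begin{equation}\label{eq:main}
\rho(r,B)=
\begin{cases}
\Theta\big(1/\log^2(2r/B)\big) & \text{if } B\le r,\\[3pt]
1-\Theta\big(\sqrt{r/B}\big) & \text{if } B\ge r.
\end{cases}
\end{equation}
This is the combination of Theorems \ref{thm:otl}, \ref{thm:dl}(b), \ref{thm:lbsmall} and \ref{thm:lblarge}. The second line is close to what one can deduce from \cite{AWY,KRTV} by discretizing the rows. The main contribution is the first line, which improves the loss exponentially, from about $r/B$ to $\log^2(2r/B)$, and shows that the exponent $2$ is exact. The algorithm for this range runs in polynomial time, and it uses the random order only to draw an initial sample.

Taking $B=1$, we see that every online packing LP of rank $r$ admits ratio $\Omega(1/\log^2r)$, with no large-budget assumption. The proofs apply unchanged to a compact infinite family of rows. They therefore cover every monotone norm on $r$ resources, and every norm on positive semidefinite matrices that is monotone in the semidefinite order.

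Our second result replaces worst-case parameters by the statistical complexity of a single solution. Let $\OPT_\Delta$ be the best value of a feasible solution whose loads satisfy $\Rad(y)\le\Delta$. Given $0<\Delta\le B/2$, one can obtain online an expected value of at least
\begin{equation}\label{eq:rad}
\OPT_\Delta-O\Big(\frac\Delta B\,\log\frac B\Delta\,\log^2(2r)\Big)\OPT
\end{equation}
(Theorem \ref{thm:dl}(a)). The quantity $\Rad(y)$ measures how unevenly the load of a solution splits between two random halves of the requests. So if an optimal solution splits evenly, the LP can be solved almost optimally online, whatever the other columns look like. The factor $\log^2(2r)$ in \eqref{eq:rad} is necessary (Theorem \ref{thm:lbrad}).

Two limitations should be noted. Our solutions are fractional, as \eqref{eq:LP} allows. Also, our hard instances use requests with several options. With one option per request, all our algorithms apply, but we do not determine the exact exponent of the logarithm (see Section \ref{sec:open}).

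\myparagraph{High-level outline.} As in \cite{KRTV}, we decide on a new request by adding it to a sample, solving the resulting LP, and reading off its variables. Nothing prevents these decisions from being very unstable, so we average them over random subsets of the sample. This is \emph{bagging}~\cite{Breiman}, whose stabilizing effect on real-valued outputs is known~\cite{SBW}. The difficulty is to control the load in all rows at once, since a union bound over a net of rows costs a factor polynomial in $r$.

We avoid nets altogether (Section \ref{sec:bag}). In the analysis, the random subsets may also contain future requests, at a rate controlled by a parameter $z\in[-1,1]$. The algorithm corresponds to the endpoint $z=1$. The generalization error is a polynomial $D(z)$, and $(1-z^2)D(z)$ is bounded by a Rademacher average on the whole interval. Comparing the norm with a Euclidean norm shows that the terms of degree above $O(\log r)$ are negligible. Markov's inequality for the derivative of a polynomial then bounds $D(1)$. Section \ref{sec:otl} applies this bound once. Section \ref{sec:dl} applies it at geometrically spaced times, following \cite{AWY}.

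The truncation step is borrowed from the proof of Pisier's logarithmic bound on the $K$-convexity constant~\cite{Pisier}. The identity behind the Rademacher bound is a relative of one due to Ivanisvili, van Handel and Volberg~\cite{IVV}, and Markov's inequality is used for vector-valued functions on the cube in \cite{EI}. Pisier's argument differentiates in the interior of the interval and loses one logarithm. An online algorithm is confined to the endpoint and loses two.

Section \ref{sec:lb} shows that every algorithm suffers this loss. We start from a simple instance with $k$ requests and ratio $O(1/k)$, and compress it to rank $2^{O(\sqrt k)}$. The compression uses two tools familiar from communication complexity: Chebyshev approximation of the OR function~\cite{NS}, and rank reduction by random projection~\cite{JL,LS}.

\section{Generalization of bagged rules}\label{sec:bag}

In this section we prove the estimate on which both algorithms rest. It does not involve linear programs. Let $H$ be a finite set. Let $V$ be a finite-dimensional real vector space with a norm $\|\cdot\|$ and a Euclidean norm $\eu{\cdot}$, such that $\|v\|\le\eu v$ for all $v$. Both $\rms$ and $\Rad$ refer to $\|\cdot\|$.

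\begin{definition}[Bagged rule]
A \emph{rule} assigns to each $S\subseteq H$ a family $v(S)=(v_t(S))_{t\in S}$ of vectors in $V$. Let $A$ be a $\frac12$-sample of $H$ and let $S$ be a $\frac15$-sample of $A$. The \emph{bagged rule} and its \emph{generalization error} are
\[
\bar v_t=\E\big[v_t(S\cup\{t\})\mid A\big]\quad(t\in H),\qquad\qquad D=\sum_{t\in A}\bar v_t-\sum_{t\notin A}\bar v_t .
\]
\end{definition}

Unconditionally, $S$ is a $\frac1{10}$-sample of $H$. The vector $\bar v_t$ does not depend on whether $t\in A$. It follows that
\begin{equation}\label{eq:insample}
\sum_{t\in A}\bar v_t=5\,\E\Big[\sum_{t\in S}v_t(S)\,\Big|\,A\Big],
\qquad\qquad
\E\sum_{t\notin A}\bar v_t=5\,\E\sum_{t\in S}v_t(S).
\end{equation}
So the sum over the sample $A$ inherits any convex constraint that the rule obeys. The next theorem transfers this control to the unseen elements.

\begin{theorem}\label{thm:bag}
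Suppose that $\E[\Rad(v(S))^2]\le\Delta^2$ and $\E\sum_{t\in S}\eu{v_t(S)}^2\le\Gamma^2$, where $\Delta>0$. Then
\[
\rms(D)\le C\,\Delta\,\log^2\Big(2+\frac\Gamma\Delta\Big).
\]
\end{theorem}

\subsection{Connection to polynomials}

Let $\xi_i=1$ for $i\in A$ and $\xi_i=-1$ for $i\notin A$. Given $A$ and $z\in[-1,1]$, let $S_z$ contain each $i\in H$ independently with probability $(1+z\xi_i)/10$. Unconditionally, $S_z$ is a $\frac1{10}$-sample of $H$ for every $z$. Define
\[
g_t(z)=\E\big[v_t(S_z\cup\{t\})\mid A\big],\qquad\qquad D(z)=\sum_{t\in H}\xi_t\,g_t(z).
\]
Since $S_1$ is a $\frac15$-sample of $A$, we have $D(1)=D$. We need two properties of $D(z)$, both under the hypotheses of Theorem \ref{thm:bag}. The first is independent of the dimension, but says nothing at $z=1$.

\begin{lemma}\label{lem:interior}
For every $z\in[-1,1]$ we have $\rms\big((1-z^2)D(z)\big)\le20\Delta$.
\end{lemma}

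The second involves the Euclidean norm, and hence the dimension, but it decays exponentially with the degree.

\begin{lemma}\label{lem:decay}
We can write $D(z)=\sum_{k\ge0}D_kz^k$ as a finite sum, where the $D_k$ depend only on $A$ and satisfy $\rms(D_k)\le4\Gamma\,2^{-k}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bag}]
Let $d=\lceil\log(2+\Gamma/\Delta)\rceil+2$ and $\widetilde D(z)=\sum_{k\le d}D_kz^k$. By Lemma \ref{lem:decay},
\[
\rms\big(D(z)-\widetilde D(z)\big)\le4\Gamma\,2^{-d}\le\Delta\qquad\text{for all }z\in[-1,1].
\]
Consider $Q(z)=(1-z^2)\widetilde D(z)$. It is a polynomial of degree at most $d+2$, with coefficients in the space of $V$-valued functions of $A$ normed by $\rms$. By Lemma \ref{lem:interior}, its norm is at most $21\Delta$ on $[-1,1]$. Markov's inequality (Fact \ref{fact:markov}) gives $\rms(Q'(1))\le21(d+2)^2\Delta$. But $Q'(1)=-2\widetilde D(1)$, so $\rms(D)\le\Delta+\frac{21}2(d+2)^2\Delta$.
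\end{proof}

\subsection{A Euclidean norm for the columns}

To apply the theorem to \eqref{eq:LP}, we need a Euclidean norm on the span of the columns. The following form of the Kiefer--Wolfowitz theorem~\cite{KW} provides one. It is the only way in which the rank enters the analysis of the algorithms, and the algorithms never compute this norm.

\begin{lemma}\label{lem:euclid}
Every subspace $V\subseteq\R^m$ of dimension at most $r$ has a Euclidean norm such that: (i) $\|v\|\le\eu v\le\sqrt r\,\|v\|$ for all $v\in V$, and (ii) $\sum_t\eu{y_t}^2\le r\,\|\sum_ty_t\|$ whenever all $y_t\in V\cap[0,1]^m$.
\end{lemma}

\section{Bagged OTL}\label{sec:otl}

We now describe Bagged OTL (One-Time Learning), the algorithm for small budgets. For each set $S$ of requests, fix an optimal solution $x(S)$ of \eqref{eq:LP} restricted to $S$, with the full budget $B$. Let $p_t(S)$ and $y_t(S)$ be its rewards and loads.\footnote{The solution must depend on the set $S$ and not on the arrival order. To ensure this, give every request an independent uniform label in $[0,1]$, and pass the requests to a deterministic solver in the order of their labels. We condition on the labels throughout, here and in Section \ref{sec:dl}.} Put $\ell=\log^2(2r/B)$ and $\lambda=c/\ell$, for a small absolute constant $c>0$.

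\myparagraph{Algorithm Bagged OTL.}
\begin{enumerate}
\item Draw $s$ from the binomial distribution $\mathrm{Bin}(n,\frac12)$. Let $A$ be the set of the first $s$ requests, and set their variables to zero.
\item For each later request $t$, compute $\bar x_t=\E[x_t(S\cup\{t\})\mid A]$, where $S$ is a $\frac15$-sample of $A$. Set $x_t=\lambda\bar x_t$ if this respects the budget, and $x_t=0$ otherwise.
\end{enumerate}

\begin{theorem}\label{thm:otl}
For $1\le B\le r$, algorithm Bagged OTL returns a feasible solution of expected value $\Omega\big(\OPT/\log^2(2r/B)\big)$. This holds even if the requests outside $A$ arrive in adversarial order.
\end{theorem}

\begin{proof}
The set $A$ is a $\frac12$-sample of $[n]$. Let $Y=\sum_{t\notin A}\bar y_t$ and $P=\sum_{t\notin A}\bar p_t$.

Loads are nonnegative, so $\Rad(y(S))\le\|\sum_{t\in S}y_t(S)\|\le B$. By Lemma \ref{lem:euclid}(ii), Theorem \ref{thm:bag} applies to the loads with $\Delta=B$ and $\Gamma=\sqrt{rB}$. Together with \eqref{eq:insample}, it gives
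\[
\rms(Y)\le5B+CB\log^2\big(2+\sqrt{r/B}\big)\le C_1B\ell .
\]
The theorem also applies to the rewards, in the space $\R$ with $\Delta=\Gamma=\OPT$, and gives $\rms(P)\le C_2\OPT$. An optimal solution restricted to a $\frac1{10}$-sample keeps a tenth of its value in expectation. Hence \eqref{eq:insample} yields $\E P\ge\OPT/2$.

Take $c=1/(4C_1C_2)$, where we may assume $C_1,C_2\ge1$. Let $\mathcal E$ be the event that $\lambda\|Y\|>B$. Then $\Pr(\mathcal E)\le(\lambda C_1\ell)^2=1/(4C_2)^2$. Outside $\mathcal E$, every request $t\notin A$ receives $\lambda\bar x_t$, whatever the order. By the Cauchy--Schwarz inequality, the expected value is at least
\[
\lambda\big(\E P-\rms(P)\sqrt{\Pr(\mathcal E)}\big)\ge\lambda\,\OPT/4 .\qedhere
\]
\end{proof}

When $B=1$, the assumption $a^{t,o}\le1$ is not needed, since feasibility already forces $y_t(S)\le1$.

\myparagraph{Running time.} One may replace $\bar x_t$ by an average over $N=\lceil r/B\rceil$ independent copies of $S$, drawn afresh for every $t$. Given $A$, the resulting errors are independent and have mean zero. By the second identity in \eqref{eq:insample}, applied to the numbers $\eu{y_t(S)}^2$, the error in $Y$ has expected squared Euclidean norm at most $5rB/N\le5B^2$. Likewise, the error in $P$ has second moment at most $5\,\OPT^2$. Only $C_1$ and $C_2$ change, and the algorithm solves $\lceil r/B\rceil$ linear programs per request.

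\section{Bagged DL}\label{sec:dl}

To approach ratio $1$, the algorithm must start serving requests early and must spend the budget at the right rate. Bagged DL (Dynamic Learning) does this by repeating the previous construction each time the sample doubles. It has parameters $\Delta\in(0,\infty]$ and $J\ge0$, and it does not need to know $r$.

We may assume that the requests arrive at independent uniform times in $[0,1]$, since the algorithm can draw and sort $n$ such times itself. For $j=1,\dots,J$ let $\tau_j=2^{-j}$. Let $A_j$ and $H_j$ be the sets of requests that arrive by times $\tau_j$ and $2\tau_j$ respectively. \emph{Phase $j$} consists of the requests in $H_j\setminus A_j$, so phase $1$ comes last. For each set $S$, fix an optimal solution $x^j(S)$ of \eqref{eq:LP} restricted to $S$, with the budget reduced to $\tau_jB/5$ and with the extra convex constraint $\Rad(y)\le\Delta$.

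\myparagraph{Algorithm Bagged DL.} Set the variables of the requests in $A_J$ to zero. For a request $t$ in phase $j$, compute the \emph{proposal} $\bar x_t^j=\E[x_t^j(S\cup\{t\})\mid A_j]$, where $S$ is a $\frac15$-sample of $A_j$. Use the proposal if it respects the overall budget $B$. Otherwise \emph{reject} it and set $x_t=0$. We make no claim about the running time of this algorithm.

\begin{theorem}\label{thm:dl}
Algorithm Bagged DL returns a feasible solution. Moreover:
\begin{enumerate}
\item[(a)] If $\Delta\le B/2$ and $J=\lceil\log(B/\Delta)\rceil$, its expected value is at least
$\OPT_\Delta-O\big(\frac\Delta B\log\frac B\Delta\,\log^2(2r)\big)\OPT$.
\item[(b)] If $\Delta=\infty$ and $J=\lfloor\log B\rfloor$, its expected value is at least $\big(1-O(\sqrt{r/B})\big)\OPT$.
\end{enumerate}
\end{theorem}

Part (b) is trivial when $J=0$, so assume $J\ge1$. We treat both parts together, by setting
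\[
\Lambda_j=\Delta\log^2(2r)\ \text{ in case (a)},\qquad\qquad\Lambda_j=\sqrt{r\tau_jB}\ \text{ in case (b)}.
\]
Let $P_j$ and $Y_j$ be the total reward and total load of the proposals of phase $j$. The first lemma says that a phase proposes about a $\tau_j$ fraction of the optimum, using about a $\tau_j$ fraction of the budget.

\begin{lemma}\label{lem:phase}
For every $j$:
\begin{enumerate}
\item[(i)] $\E P_j\ge(\tau_j-10\Lambda_j/B)\,\OPT_\Delta$;
\item[(ii)] $\rms(P_j)=O(\sqrt{\tau_j}\,\OPT)$;
\item[(iii)] there is a function $Z_j\ge0$ of $(A_j,H_j)$, with $\rms(Z_j)=O(\Lambda_j)$, such that $\|Y_j\|\le\tau_jB+Z_j$ and the loads proposed in phase $j$ have Rademacher average at most $Z_j$.
\end{enumerate}
\end{lemma}

Let $Z=\sum_jZ_j$. Let $\mathcal G$ record the sets $A_1,\dots,A_J$. It determines $Z$ and all the proposals. The second lemma uses the random order within a phase to show that rejections are rare.

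\begin{lemma}\label{lem:reject}
Conditioned on $\mathcal G$, each proposal is rejected with probability at most $12Z/B$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dl}]
Let $P=\sum_jP_j$. Lemma \ref{lem:phase} gives $\rms(P)=O(\OPT)$ and $\rms(Z)=O(\sum_j\Lambda_j)$. By Lemma \ref{lem:reject} and the Cauchy--Schwarz inequality, the expected value is at least
\[
\E P-\frac{12}B\,\E[PZ]\ \ge\ (1-2^{-J})\,\OPT_\Delta-O\Big(\frac1B\sum_j\Lambda_j\Big)\OPT .
\]
In case (a) we have $2^{-J}\le\Delta/B$ and $\sum_j\Lambda_j=J\Delta\log^2(2r)$. In case (b) we have $\OPT_\Delta=\OPT$, $2^{-J}\le2/B$ and $\sum_j\Lambda_j\le3\sqrt{rB}$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section we show that the squared logarithm belongs to the problem, and not only to our analysis. In each proof we bound the value of an arbitrary algorithm on a random instance, and the bound then holds on some fixed instance.

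\begin{theorem}\label{thm:lbsmall}
For $1\le B\le r$ we have $\rho(r,B)=O\big(1/\log^2(2r/B)\big)$.
\end{theorem}

Fix an integer $d\ge1$, and let $k=d^2$ and $N=3k^2$. We use a matrix $M$ with one row for each sequence $\sigma=(\sigma_1,\dots,\sigma_k)$ of distinct elements of $[N]$. It has one column for each pair $(i,T)$ with $T\subseteq[N]$, $|T|=k$ and $i\in T$. One should think of $(i,T)$ as a guess, made by request $i$, that the set of all requests is $T$. Requests that make the same guess share one unit of budget. On the other hand, row $\sigma$ charges a constant amount to every guess that contains no later element of $\sigma$.

\begin{lemma}\label{lem:matrix}
There is such a matrix $M$, with entries in $[0,1]$ and rank at most $C_0^d$ (where $C_0\ge2$), that satisfies:
\begin{enumerate}
\item[(i)] $\sum_{i\in T}M_{\sigma,(i,T)}\le1$ for all $\sigma$ and $T$;
\item[(ii)] $M_{\sigma,(i,T)}\ge\frac15$ whenever $i=\sigma_j$ and $T\cap\{\sigma_{j+1},\dots,\sigma_k\}=\emptyset$.
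\end{enumerate}
\end{lemma}

\myparagraph{Blocks.} A \emph{block} is given by a uniformly random $k$-subset $G$ of $[N]$. It has one request for each $i\in G$, whose options are all the pairs $(i,T)$. Let $\sigma$ list $G$ in order of arrival.

When $\sigma_j$ arrives, the later elements of $\sigma$ form a uniformly random subset of $[N]\setminus\{\sigma_1,\dots,\sigma_j\}$ of size $k-j$, conditioned on everything seen so far. A fixed set $T$ meets them with probability at most $k^2/(N-k)\le\frac12$. By property (ii), the variables chosen by any online algorithm therefore satisfy
\begin{equation}\label{eq:block}
\E\sum_{i\in G}\sum_{T\ni i}M_{\sigma,(i,T)}\,x_{i,T}\ \ge\ \frac1{10}\,\E\sum_{i\in G}\sum_{T\ni i}x_{i,T}.
\end{equation}
This holds even if the algorithm knows $M$, and even if the block is shuffled together with other requests that are independent of $G$.

\begin{proof}[Proof of Theorem \ref{thm:lbsmall}]
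We may assume $r\ge2BC_0$, since otherwise the claim is trivial. Let $d$ be the largest integer with $2BC_0^d\le r$, so that $d=\Omega(\log(2r/B))$.

Take $R=\lceil B\rceil$ independent blocks $G_1,\dots,G_R$, with all rewards equal to $1$. The rows of the LP are the $R$-tuples $(\sigma^1,\dots,\sigma^R)$ of rows of $M$. In such a row, option $(i,T)$ of block $b$ has coefficient $\frac BRM_{\sigma^b,(i,T)}$. The rank is at most $RC_0^d\le r$.

By property (i), it is feasible for every request $i$ of every block $b$ to choose $(i,G_b)$. Hence $\OPT=Rk$. Now consider the row formed by the actual arrival orders of the blocks. Its load is always at most $B$. By \eqref{eq:block}, its expected load is at least $\frac B{10R}$ times the expected value of the algorithm. That value is therefore at most $10R=10\,\OPT/d^2$.
\end{proof}

Adding many small requests to a single block shows that Theorem \ref{thm:dl}(a) is tight up to the factor $\log(B/\Delta)$.

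\begin{theorem}\label{thm:lbrad}
Let $r$ be sufficiently large, $B\ge\log^2r$ and $\Delta=2$. Every online algorithm has an instance of rank at most $r$ and budget $B$ on which its expected value is at most $\OPT_\Delta-\Omega\big(\frac\Delta B\log^2r\big)\OPT$.
\end{theorem}

The last bound completes \eqref{eq:main}. It adapts the hypercube construction of \cite{AWY}, and we include a proof in order to keep track of the rank.

\begin{theorem}\label{thm:lblarge}
For $B\ge r\ge2$ we have $\rho(r,B)\le1-\Omega\big(\sqrt{r/B}\big)$.
\end{theorem}

\section{Open problems}\label{sec:open}

The main remaining question concerns LPs with one option per request. For $B=1$, Theorem \ref{thm:otl} gives ratio $\Omega(1/\log^2r)$. In the other direction, the example of \cite{BIK} shows that the ratio is $O(\log\log r/\log r)$, also for fractional algorithms. To see this, take $k^k$ groups of $k$ variables, require the group maxima to sum to at most $1$, and let each reward be $1$ with probability $1/k$ and $0$ otherwise. The rank is at most $k^{k+1}$ and $\E[\OPT]=\Omega(k)$. Online, raising the maximum of a group by $\eta$ earns at most $2\eta$ in expectation. We suspect that a single logarithm is the truth in this case, so that a choice among options makes the problem strictly harder.

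It would also be good to remove the factor $\log(B/\Delta)$ from Theorem \ref{thm:dl}(a), and to obtain that guarantee in polynomial time without knowing $\Delta$.

\appendix

\section{Standard inequalities}

\begin{fact}[Contraction and symmetrization]\label{fact:sym}
Let $v=(v_t)$ be a finite family in a normed space.
\begin{enumerate}
\item[(i)] If $|c_t|\le1$ for all $t$, then $\Rad((c_tv_t)_t)\le\Rad(v)$. In particular, $\|v_t\|\le\Rad(v)$.
\item[(ii)] If the $X_t$ are independent and each takes values in an interval of length $L$, then $\rms\big(\sum_t(X_t-\E X_t)v_t\big)\le L\Rad(v)$.
\end{enumerate}
\end{fact}

Part (i) holds because the left side is convex in $(c_t)$ and equals $\Rad(v)$ at every sign vector. For (ii), Jensen's inequality lets us replace $\E X_t$ by an independent copy $X_t'$. The differences $X_t-X_t'$ are independent, symmetric and bounded by $L$. So we may multiply them by independent signs and apply (i).

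\begin{fact}[A.~A. Markov; see \cite{BE}]\label{fact:markov}
If $Q$ is a polynomial of degree at most $k$ with coefficients in a real normed space, then $\|Q'(1)\|\le k^2\max_{z\in[-1,1]}\|Q(z)\|$.
\end{fact}

The classical statement is for real coefficients. The general case follows by composing $Q$ with a functional of norm $1$ that attains the norm of $Q'(1)$.

\begin{fact}[Johnson--Lindenstrauss \cite{JL}]\label{fact:jl}
Given $s\ge2$ vectors in a Euclidean space and $\eta\in(0,1]$, there is a linear map $\Phi$ into dimension $O(\eta^{-2}\log s)$ such that $|\langle\Phi u,\Phi w\rangle-\langle u,w\rangle|\le\eta\|u\|_2\|w\|_2$ for any two of the vectors $u,w$.
\end{fact}

\section{Proof of Lemmas \ref{lem:interior} and \ref{lem:decay}}

\begin{proof}[Proof of Lemma \ref{lem:interior}]
Since $\xi_t^2=1$, we have $(1+z\xi_t)(\xi_t-z)=(1-z^2)\xi_t$. Given $A$, the event $t\in S_z$ is independent of $S_z\setminus\{t\}$. Hence
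\[
\E\Big[\sum_{t\in S_z}(\xi_t-z)\,v_t(S_z)\,\Big|\,A\Big]
=\sum_{t\in H}\frac{1+z\xi_t}{10}\,(\xi_t-z)\,g_t(z)=\frac{1-z^2}{10}\,D(z).
\]
By Jensen's inequality, it suffices to show that $\rms\big(\sum_{t\in S_z}(\xi_t-z)v_t(S_z)\big)\le2\Delta$.

Condition on $S_z$ instead of $A$. The vectors $v_t(S_z)$ are then fixed, and the signs $\xi_t$ remain independent. For $t\in S_z$, Bayes' rule gives $\Pr(\xi_t=1\mid S_z)=(1+z)/2$, so $\xi_t$ has conditional mean $z$. By Fact \ref{fact:sym}(ii), the conditional second moment is at most $4\Rad(v(S_z))^2$. Its expectation is at most $4\Delta^2$, because $S_z$ is a $\frac1{10}$-sample of $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $\chi_i(S)=\frac{10}3\big(\mathbf 1[i\in S]-\frac1{10}\big)$. For $I\subseteq H$, put $\chi_I=\prod_{i\in I}\chi_i$ and $\xi_I=\prod_{i\in I}\xi_i$. The $\chi_I$ form an orthonormal basis for functions of a $\frac1{10}$-sample $S$. The vector $v_t(S\cup\{t\})$ does not depend on whether $t\in S$, so we can expand
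\[
v_t(S\cup\{t\})=\sum_{I\subseteq H\setminus\{t\}}\hat v_t(I)\,\chi_I(S).
\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{t}\sum_I\eu{\hat v_t(I)}^2=\sum_t\E\,\eu{v_t(S\cup\{t\})}^2=10\,\E\sum_{t\in S}\eu{v_t(S)}^2\le10\,\Gamma^2 .
\end{equation}
Given $A$, the variables $\chi_i(S_z)$ are independent with means $z\xi_i/3$. Therefore $g_t(z)=\sum_I(z/3)^{|I|}\xi_I\,\hat v_t(I)$, and the coefficient of $z^k$ in $D(z)$ is
\[
D_k=3^{-k}\sum_{|I|=k+1}\xi_I\sum_{t\in I}\hat v_t(I\setminus\{t\}).
\]
The $\xi_I$ are orthonormal. Applying the Cauchy--Schwarz inequality to the inner sum and then using \eqref{eq:parseval}, we get
\[
\E\|D_k\|^2\le\E\,\eu{D_k}^2\le9^{-k}(k+1)\cdot10\,\Gamma^2\le16\,\Gamma^2\,4^{-k}.
\]
The last step uses $k+1\le(9/4)^k$.
\end{proof}

\section{Proof of Lemma \ref{lem:euclid}}

Let $s=\dim V\le r$, and assume $s\ge1$. Choose vectors $u_1,\dots,u_m$ spanning $\R^s$ such that $V=\{(\langle u_i,w\rangle)_i:w\in\R^s\}$. Let $\mu$ be a probability vector on $[m]$ that maximizes the determinant of $\Sigma=\sum_i\mu_iu_iu_i^\top$. This determinant is positive.

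The derivative of $\ln\det((1-\theta)\Sigma+\theta u_iu_i^\top)$ at $\theta=0$ is $u_i^\top\Sigma^{-1}u_i-s$. By maximality it is at most $0$. Define $\eu v^2=s\sum_i\mu_iv_i^2$. For $v=(\langle u_i,w\rangle)_i$, the Cauchy--Schwarz inequality gives
\[
v_i^2\le(u_i^\top\Sigma^{-1}u_i)(w^\top\Sigma w)\le s\,w^\top\Sigma w=\eu v^2\le r\|v\|^2 ,
\]
which proves (i). If all $y_t\in V\cap[0,1]^m$, then $\sum_t\eu{y_t}^2\le s\sum_i\mu_i\sum_t(y_t)_i\le r\|\sum_ty_t\|$, which proves (ii). \qed

\section{Proof of Lemma \ref{lem:phase}}

Fix $j$. Put $q=\tau_j/5$, and let $\val(S)$ be the value of $x^j(S)$. Conditioned on $H_j$, the set $A_j$ is a $\frac12$-sample of $H_j$, so Section \ref{sec:bag} applies with $H=H_j$. Unconditionally, a $\frac15$-sample $S$ of $A_j$ is a $q$-sample of $[n]$. By \eqref{eq:insample}, $\E P_j=5\,\E\,\val(S)$.

\myparagraph{Part (i).} Let $x^*$ attain $\OPT_\Delta$, with rewards $p_t^*$ and loads $y_t^*$. Define
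\[
\eta=\Big\|\sum_t\big(\mathbf 1[t\in S]-q\big)y_t^*\Big\| .
\]
The restriction of $x^*$ to $S$ has load at most $qB+\eta$ in every row. Scale it by $\frac{qB}{qB+\eta}\ge1-\frac\eta{qB}$. The result respects the budget $qB$, and by Fact \ref{fact:sym}(i) it respects the Rademacher constraint. Thus
\[
\E\,\val(S)\ge\sum_tq\,p_t^*\Big(1-\frac{\E[\eta\mid t\in S]}{qB}\Big).
\]
Given $t\in S$, we bound $\eta$ by $\|y_t^*\|$ plus the norm of the sum of the other terms, which are independent and centered. In case (a), Fact \ref{fact:sym} gives $\E[\eta\mid t\in S]\le2\Delta\le2\Lambda_j$. In case (b), Lemma \ref{lem:euclid} gives
\[
\E[\eta\mid t\in S]\le1+\Big(q\sum_{t'}\eu{y_{t'}^*}^2\Big)^{1/2}\le1+\sqrt{qrB}\le2\Lambda_j ,
\]
where we used $\tau_jB\ge1$. In both cases $\E P_j\ge5(q-2\Lambda_j/B)\,\OPT_\Delta$, as claimed.

\myparagraph{Part (ii).} The solution $x_t'=\E[x_t^j(S)\mid t\in S]$ is feasible for \eqref{eq:LP} and has value $\E\,\val(S)/q$. So $\E\,\val(S)\le q\,\OPT$. Since also $\val(S)\le\OPT$, we get $\E[\val(S)^2]\le q\,\OPT^2$.

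Condition on $H_j$ and apply Theorem \ref{thm:bag} to the rewards, with both parameters equal to $\E[\val(S)^2\mid H_j]^{1/2}$. (If this number is $0$, then $P_j=0$.) Together with \eqref{eq:insample} and Jensen's inequality, this gives $\E[P_j^2\mid H_j]=O\big(\E[\val(S)^2\mid H_j]\big)$. Taking expectations proves (ii).

\myparagraph{Part (iii).} Condition on $H_j$, and let $y(S)$ be the loads of $x^j(S)$. In case (a) we have $\Rad(y(S))\le\Delta$, and by Lemma \ref{lem:euclid}(i),
\[
\sum_{t\in S}\eu{y_t(S)}^2=\E_\delta\Big\|\sum_{t\in S}\delta_ty_t(S)\Big\|_{\mathrm e}^2\le r\Delta^2 .
\]
In case (b), Lemma \ref{lem:euclid} gives $\Rad(y(S))^2\le\sum_{t\in S}\eu{y_t(S)}^2\le rqB$. In both cases $\Rad(y(S))\le\Lambda_j$, and Theorem \ref{thm:bag} shows that the generalization error $D$ satisfies $\rms(D)=O(\Lambda_j)$. By \eqref{eq:insample},
\[
\|Y_j\|\le5qB+\|D\|=\tau_jB+\|D\| .
\]

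For each fixed sign vector $\delta$, the rule $(\delta_ty_t(S))_{t\in S}$ satisfies the same hypotheses. Its generalization error $D^\delta$ therefore obeys the same bound. By \eqref{eq:insample},
\[
\sum_{t\in H_j\setminus A_j}\delta_t\bar y_t=5\,\E\Big[\sum_{t\in S}\delta_ty_t(S)\,\Big|\,A_j,\delta\Big]-D^\delta .
\]
Now let $\delta$ be uniformly random. By Jensen's inequality, the first term on the right has $\rms$ at most $5\Lambda_j$. So the Rademacher average $W$ of the proposed loads satisfies $\rms(W)=O(\Lambda_j)$. The choice $Z_j=\|D\|+W$ proves (iii). \qed

\section{Proof of Lemma \ref{lem:reject}}

Condition on $\mathcal G$. The requests of phase $j$ then arrive at independent uniform times in $(\tau_j,2\tau_j]$. Take one of them, $t$, and condition also on its arrival time $u$. Each other request of the phase precedes $t$ independently with probability $f=(u-\tau_j)/\tau_j$.

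The total load proposed up to and including $t$ is a sum of four terms, which we bound using Lemma \ref{lem:phase}(iii) and Fact \ref{fact:sym}.
\begin{itemize}
\item The load of the earlier phases has norm at most $\tau_jB+\sum_{j'>j}Z_{j'}$.
\item The mean load of the earlier requests of phase $j$ has norm at most $f\tau_jB+Z_j$.
\item The deviation from this mean has $\rms$ at most $Z_j$.
\item The load of $t$ itself has norm at most $Z_j$.
\end{itemize}
The total therefore has norm at most $uB+X$, for some $X\ge0$ with $\rms(X)\le3Z$. The proposal of $t$ can be rejected only if $X>(1-u)B$. With $\alpha=3Z/B$, this has probability at most $\min\{1,\alpha^2/(1-u)^2\}$.

If $j\ge2$, then $u\le\frac12$ and the probability is at most $\min\{1,4\alpha^2\}\le2\alpha$. If $j=1$, averaging over $u\in(\frac12,1]$ gives at most $2\int_0^\infty\min\{1,\alpha^2/w^2\}\,dw=4\alpha$. \qed

\section{Proof of Lemma \ref{lem:matrix}}

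\myparagraph{A polynomial.} Let $\mathsf T_d$ be the Chebyshev polynomial of degree $d$. It satisfies $|\mathsf T_d|\le1$ on $[-1,1]$, $\mathsf T_d(1)=1$ and $\mathsf T_d'(1)=d^2$. Hence
\[
f(x)=\Big(\frac{1-\mathsf T_d(1-2x)}{2d^2x}\Big)^2=\sum_l\alpha_l\,x^l
\]
is a polynomial with $f(0)=1$. Since $k=d^2$, we also have $0\le f(h/k)\le1/h^2$ for $h=1,\dots,k$.

The recurrence $\mathsf T_{j+1}(w)=2w\mathsf T_j(w)-\mathsf T_{j-1}(w)$ shows by induction that the absolute values of the coefficients of $\mathsf T_j(1-2x)$ sum to at most $7^j$. Therefore $L=\sum_l|\alpha_l|$ satisfies $1\le L\le49^d$.

\myparagraph{A matrix with the right entries.} Write $\sigma_{>j}=\{\sigma_{j+1},\dots,\sigma_k\}$. Define
\[
K_{\sigma,(i,T)}=
\begin{cases}
f\big(|T\cap\sigma_{>j}|/k\big)&\text{if }i=\sigma_j,\\
0&\text{if $i$ does not occur in }\sigma.
\end{cases}
\]
All entries lie in $[0,1]$, and the entries described in (ii) equal $1$. Fix $\sigma$ and $T$. As $\sigma_j$ runs through the elements of $T$ that occur in $\sigma$, from last to first, the number $|T\cap\sigma_{>j}|$ takes the values $0,1,2,\dots$ in turn. Thus
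\[
\sum_{i\in T}K_{\sigma,(i,T)}\le1+\sum_{h\ge1}h^{-2}<3 .
\]

\myparagraph{Reducing the rank.} For $U\subseteq[N]$ with $|U|\le k$, let $\mathbf 1_U$ be its indicator vector, and put
\[
\phi(U)=\bigoplus_l\sqrt{|\alpha_l|}\,\Big(\frac{\mathbf 1_U}{\sqrt k}\Big)^{\otimes l},
\qquad
\psi(U)=\bigoplus_l\mathrm{sign}(\alpha_l)\sqrt{|\alpha_l|}\,\Big(\frac{\mathbf 1_U}{\sqrt k}\Big)^{\otimes l}.
\]
These vectors have squared length at most $L$, and $\langle\phi(U),\psi(T)\rangle=f(|U\cap T|/k)$. If $e_1,\dots,e_N$ is the standard basis, then
\[
K_{\sigma,(i,T)}=\Big\langle\sum_{j=1}^ke_{\sigma_j}\otimes\phi(\sigma_{>j}),\ e_i\otimes\psi(T)\Big\rangle .
\]
The two vectors have lengths at most $\sqrt{kL}$ and $\sqrt L$, and there are at most $2N^{k+1}$ such vectors in all. Apply Fact \ref{fact:jl} with $\eta=1/(k^{3/2}L)$. We obtain a matrix $\widetilde K$ of rank $O(k^4L^2\log N)$ whose entries are within $1/k$ of those of $K$.

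Let $M$ be obtained by adding $1/k$ to every entry of $\widetilde K$ and dividing by $5$. This increases the rank by at most $1$, so the rank is at most $C_0^d$ for a suitable $C_0$. Entrywise, $K/5\le M\le(K+2/k)/5$. So $M$ has entries in $[0,1]$ and satisfies (ii), and the sum in (i) is at most $(3+2)/5=1$. \qed

\section{Proof of Theorem \ref{thm:lbrad}}

Let $d$ be the largest integer with $C_0^d+1\le r$. Then $k=d^2=\Theta(\log^2r)$ and $k\le\log^2r\le B$. For large $r$ we have $k\ge40$.

Take one block, with the columns of $M$ and with all rewards equal to $\frac1{20}$. Add $F=\lceil B^2\rceil$ \emph{filler} requests. Each has a single option, whose reward and coefficients all equal $B/F$. The rank is at most $r$, and $\OPT\le B+k/20\le2B$.

Consider the solution in which each $i\in G$ chooses $(i,G)$ and each filler variable equals $1-1/B$. It is feasible. Its Rademacher average is at most $1+B/\sqrt F\le2$. Hence
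\[
\OPT_\Delta\ge B-1+k/20\ge B+k/40 .
\]

For an online algorithm, let $X$ be the sum of the variables of the block. The reward from the fillers equals their load in the row given by the arrival order of the block. By \eqref{eq:block}, its expectation is at most $B-\E X/10$. The expected value of the algorithm is therefore at most
\[
B-\frac{\E X}{10}+\frac{\E X}{20}\le B\le\OPT_\Delta-\frac k{80B}\,\OPT .
\]
Since $\Delta=2$, this is the claimed bound. \qed

\section{Proof of Theorem \ref{thm:lblarge}}

Let $R=r-1$, $b=\lceil B/R\rceil\le4B/r$ and $k=\lfloor\sqrt b\rfloor$. The rows are indexed by $\omega\in\{+,-\}^R$. For $g\in[R]$ and a sign $s$, let $a^{g,s}$ be the column with entries $\frac B{Rb}\mathbf 1[\omega_g=s]$. The sum $a^{g,+}+a^{g,-}$ does not depend on $g$, so these columns have rank at most $r$.

Draw independent uniform signs $\zeta_1,\dots,\zeta_R$. For each $g$, create:
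\begin{itemize}
\item $b$ requests whose only option is $a^{g,\zeta_g}$;
\item $b-k$ requests whose only option is $a^{g,-\zeta_g}$;
\item $k$ \emph{flexible} requests, which have both options.
\end{itemize}
All rewards are $1$. Assigning the flexible requests to $a^{g,-\zeta_g}$ shows that $\OPT=2Rb$.

Row $\omega=\zeta$ limits the total use of the columns $a^{g,\zeta_g}$ to $Rb$. So every feasible solution has value at most
\[
2Rb-\sum_{g}\ \sum_{t\text{ flexible in }g}(1-x_{t,-\zeta_g}).
\]
We show that, for an online algorithm, each term of this sum has expectation $\Omega(1)$. The relative loss is then $\Omega(k/b)=\Omega(\sqrt{r/B})$, as required.

Give the requests independent uniform arrival times, and reveal these times on arrival. Fix a flexible request $t$ of group $g$. With probability $\frac12$ it arrives at a time $u\le\frac12$; condition on such a time. Let $N_+$ and $N_-$ count the earlier requests whose only option is $a^{g,+}$ or $a^{g,-}$ respectively. Given these two counts, the history is independent of $\zeta_g$. After averaging over the rest of the history and over the algorithm's coins, we may therefore regard $x_t$ as a function of $(N_+,N_-)$.

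Let $h$ be the density of $\mathrm{Bin}(b-k,u)$ with respect to $\mathrm{Bin}(b,u)$. Let $\E_0$ and $\Pr_0$ refer to independent counts with law $\mathrm{Bin}(b,u)$. The true law of the counts has density $h(N_-)$ if $\zeta_g=+$, and $h(N_+)$ if $\zeta_g=-$. Since $x_{t,+}+x_{t,-}\le1$,
\[
\E[1-x_{t,-\zeta_g}]=\tfrac12\,\E_0\big[h(N_-)(1-x_{t,-})+h(N_+)(1-x_{t,+})\big]\ge\tfrac12\,\E_0\min\{h(N_-),h(N_+)\}.
\]
Let $U$ and $U'$ be independent uniform $k$-subsets of $[b]$. For any set $X\subseteq[b]$ we have $h(|X|)=(1-u)^{-k}\Pr(U\cap X=\emptyset)$. Taking $X$ to be a $u$-sample of $[b]$, we get
\[
\E_0[h(N_+)^2]=\E(1-u)^{-|U\cap U'|}\le\E\,2^{|U\cap U'|}\le(1+k/b)^k\le e .
\]
The second inequality holds because $2^{|U\cap U'|}$ counts the subsets $I$ of $U$ that lie in $U'$, and each does so with probability at most $(k/b)^{|I|}$.

As $\E_0h(N_+)=1$, the Paley--Zygmund inequality gives $\Pr_0(h(N_+)\ge\frac12)\ge\frac1{4e}$. By independence, $\E_0\min\{h(N_-),h(N_+)\}\ge\frac12(4e)^{-2}$, which completes the proof. \qed

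\end{document}
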